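\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title{An Elementary Proof of the Eholzer-Ibukiyama\\
Recursion for Rankin-Cohen Type Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ and $R'$ be symmetric $n\times n$ matrices and write
$$\det(R+\lambda R')=P_0+P_1\lambda+\dots+P_n\lambda^n .$$
Eholzer and Ibukiyama described the symbols of the Rankin-Cohen type
operators for Siegel modular forms as polynomials in the $P_\alpha$
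whose coefficients solve a triangular recursion. We give a short proof
of their theorem, in its whole range of parameters, which needs neither
representation theory nor invariant theory. The required pluri-harmonic
polynomial is found in the kernel of an endomorphism of a finite
dimensional space which is visibly not surjective.

We also reprove the uniqueness of the symbol and correct some misprints
in the recursion.
\end{abstract}

\section{Introduction}

The subject of this paper is the family of bilinear differential
operators which send two Siegel modular forms of genus $n$ and weights
$k_1,k_2$ to a form of weight $k_1+k_2+2v$. By a theorem of
T.~Ibukiyama \cite{Ib} their symbols form, for $d_1=2k_1\ge n$ and
$d_2=2k_2\ge n$, a space $\Hq_{n,2v}(d_1,d_2)$ of invariant
pluri-harmonic polynomials. Genus one goes back to R.~Rankin \cite{Ra}
and H.~Cohen \cite{Co}, and genus two to Y.~Choie and W.~Eholzer
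\cite{CE}. For arbitrary genus the main theorem of Eholzer and Ibukiyama
\cite[Theorem 3.4]{EI} gives a recursion which computes a generator of
this space.

The recursion consists of only some of the linear equations which express
pluri-harmonicity, and the difficulty is to see that its solution also
satisfies the others. In ref.~\cite{EI} this is deduced from
$\dim\Hq_{n,2v}(d_1,d_2)=1$. The dimension is computed with the results of
M.~Kashiwara and M.~Vergne \cite{KV}, the branching rules of K.~Koike and
I.~Terada \cite{KT} and the first fundamental theorem of invariant theory,
with a separate discussion when $d_1$ or $d_2$ equals $n$. One also needs
the fact that the $P_\alpha$ generate the ring of relative invariants of
$(R,R')$. F.~Dunn \cite{Du} has followed a similar route for Hermitian
modular forms. The operators have also been constructed by harmonic
analysis on symmetric domains: see L.~Peng and G.~Zhang \cite{PZ}, and
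J.-L.~Clerc \cite{Cl}, who defines the symbols by a Rodrigues formula and
proves covariance with weighted Bergman spaces, the Laplace transform and
analytic continuation.

None of these results is used here. We write the pluri-harmonicity of
$F(P_0,\dots,P_n)$ as a system $E_0F=\dots=E_{n-1}F=0$ and form a single
operator $T=\sum\ell_iE_i$, where the $\ell_i$ are certain linear forms.
It acts on the space of forms $F$ of degree $v$. As $n$ linear forms in
$n+1$ variables have a non-trivial common zero, $T$ is not surjective,
and so it has a kernel. A sum of squares then shows that $TF=0$ implies
the whole system.

Several ingredients are borrowed. The polynomials $P_\alpha$, the
recursion, and the remark that it suffices to find one non-zero
pluri-harmonic polynomial are from ref.~\cite{EI}. The diagonal entries
of our formulas (\ref{lapP}) and (\ref{gradP}) amount to Lemma 3.2 of that
paper. The inner product is E.~Fischer's \cite{Fi}, and its use for
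harmonic and pluri-harmonic polynomials is classical. Products of
gradients of a characteristic polynomial are also written as difference
quotients in the study of matrix diffusions, for instance by D.~Bakry and
O.~Zribi \cite{BZ}. What we add is the existence argument inside
$\C[P_0,\dots,P_n]$ and a short calculation of the full matrix of
Laplacians.

Section \ref{basics} fixes the notation. In \S\ref{main} we state three
lemmas, the theorem and the uniqueness result, and all of them are proved
in \S\ref{proofs}. The examples in \S\ref{examples} account for the
corrections to the printed recursion. Section \ref{conclusion} contains
two closing remarks.

\section{Pluri-harmonic polynomials and differential operators}
\label{basics}

Throughout we fix integers $n\ge1$, $v\ge0$ and $d_1,d_2\ge n$. Let
$W=(w_{r,\nu})=(X,X')$ be a matrix of variables with $X\in M_{n,d_1}$ and
$X'\in M_{n,d_2}$, and put
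$$R=XX^t,\qquad R'=X'X'^t .$$
Every pair of real positive definite matrices occurs as $(R,R')$. We may
therefore identify a polynomial $Q(R,R')$ in two symmetric matrices with
the resulting polynomial in $W$.

For a polynomial $f$ in $W$ let $\nabla f$ be the $n\times(d_1+d_2)$ matrix
$(\partial f/\partial w_{r,\nu})$, and let $\Delta f$ be the $n\times n$
matrix with entries
$$\Delta_{r,s}f=\sum_{\nu=1}^{d_1+d_2}
\frac{\partial^2f}{\partial w_{r,\nu}\,\partial w_{s,\nu}} .$$
Thus $\Delta f$ is the sum of the Hessians of $f$ with respect to the
columns of $W$.

\begin{df}
A polynomial $f$ is pluri-harmonic if $\Delta f=0$. The space
$\Hq_{n,2v}(d_1,d_2)$ consists of the pluri-harmonic polynomials $Q(R,R')$
of weight $2v$, where weight $2v$ means that
$$Q(gRg^t,gR'g^t)=\det(g)^{2v}\,Q(R,R')\qquad(g\in\mathrm{GL}(n,\C)).$$
\end{df}

The link with modular forms, which plays no part in the proofs, is the
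following \cite{Ib}. Let $f_1,f_2$ be Siegel modular forms of genus $n$ and
integral weights $k_1,k_2\ge n/2$, let $Q\in\Hq_{n,2v}(2k_1,2k_2)$ and put
$\partial_Z=(\frac12(1+\delta_{r,s})\partial/\partial z_{r,s})$. Then
$Q(\partial_{Z_1},\partial_{Z_2})\bigl(f_1(Z_1)f_2(Z_2)\bigr)$ restricts on
$Z_1=Z_2$ to a modular form of weight $k_1+k_2+2v$.

The Fischer product is the positive definite Hermitian product on
polynomials in $W$ for which the monomials are orthogonal and
$\prod w_{r,\nu}^{m_{r,\nu}}$ has squared norm $\prod m_{r,\nu}!$.
One checks on monomials that multiplication by $w_{r,\nu}$ is adjoint to
$\partial/\partial w_{r,\nu}$. Since $R+R'=WW^t$, this gives
\begin{equation}\label{fischer}
\langle (R+R')_{r,s}\,f,\;h\rangle=\langle f,\;\Delta_{r,s}h\rangle .
\end{equation}

\section{The recursion for $\Hq_{n,2v}(d_1,d_2)$}
\label{main}

This section contains the statements; the proofs follow in
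\S\ref{proofs}. We expand the determinant and the adjugate matrix of
$R+\lambda R'$ as
$$\chi(\lambda)=\det(R+\lambda R')=\sum_{\alpha=0}^nP_\alpha\lambda^\alpha,
\qquad
A(\lambda)=\adj(R+\lambda R')=\sum_{i=0}^{n-1}A_i\lambda^i .$$
Let $p_0,\dots,p_n$ be independent variables and
$\partial_l=\partial/\partial p_l$. For $F\in\C[p_0,\dots,p_n]$ we write
$F(P)$ for $F(P_0,\dots,P_n)$. Let $V$ be the space of homogeneous $F$ of
degree $v$. Its basis of monomials $p^a$ is indexed by
$$I_{n,2v}=\{a=(a_0,\dots,a_n)\in\N_0^{n+1}\mid a_0+\dots+a_n=v\}.$$
Each $P_\alpha$ has weight $2$, so $F(P)$ has weight $2v$ for all $F\in V$.

For $0\le i\le n-1$ and $0\le j\le n+1$ consider the polynomial
$$h_{i,j}=\frac{\lambda^j\mu^{i+1}-\lambda^{i+1}\mu^j}{\lambda-\mu},$$
and let $H_{i,j}$ be the second order operator obtained from it by replacing
each monomial $\lambda^l\mu^{l'}$ by $\partial_l\partial_{l'}$. The operators
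\begin{equation}\label{E}
E_i=(d_1+1-n+i)\,\partial_i+(d_2-i)\,\partial_{i+1}
+2\sum_{j=0}^np_j\,(H_{i,j+1}-H_{i,j})
\end{equation}
lower the degree by one, and they describe the action of $\Delta$.

\begin{lem}\label{laplace}
For every polynomial $F$ one has
$\Delta\bigl(F(P)\bigr)=2\sum_{i=0}^{n-1}(E_iF)(P)\,A_i$.
\end{lem}

The terms of this sum can be separated.

\begin{lem}\label{indep}
If $G_0,\dots,G_{n-1}\in\C[p_0,\dots,p_n]$ satisfy $\sum_iG_i(P)A_i=0$, then
all $G_i$ are zero. In particular, $G(P)=0$ only for $G=0$.
\end{lem}

The third lemma takes the place of the representation theory in
ref.~\cite{EI}.

\begin{lem}\label{exist}
There is a non-zero $F\in V$ such that $F(P)$ is pluri-harmonic.
\end{lem}

To state the theorem let $e_0,\dots,e_n$ be the unit vectors, and agree
that $C(a)=0$ whenever $a$ has a negative entry.

\begin{thm}[Eholzer-Ibukiyama]\label{recursion}
Let $d_1,d_2\ge n$. The polynomial
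$$Q_{n,2v}=\sum_{a\in I_{n,2v}}C(a)\prod_{\alpha=0}^nP_\alpha^{a_\alpha}$$
lies in $\Hq_{n,2v}(d_1,d_2)$ if and only if, for every
$a\in I_{n,2v}$ other than $(0,\dots,0,v)$ and with
$i=\min\{j\mid a_j\ne0\}$,
\begin{equation}\label{rec}
\begin{split}
\bigl(d_1+1-n+i+2(a_i-1)\bigr)\,a_i\,C(a)
={}&-(d_2-i)(a_{i+1}+1)\,C(a-e_i+e_{i+1})\\
&+2\sum_{\substack{l,l'>i\\ l+l'-i\le n}}
\tilde a_l\,(\tilde a_{l'}-\delta_{l,l'})\,C(\tilde a)\\
&-2\sum_{\substack{l,l'>i\\ l+l'-i-1\le n}}
\hat a_l\,(\hat a_{l'}-\delta_{l,l'})\,C(\hat a).
\end{split}
\end{equation}
Both sums run over ordered pairs $(l,l')$, and
$$\tilde a=a-e_i+e_l+e_{l'}-e_{l+l'-i},\qquad
\hat a=a-e_i+e_l+e_{l'}-e_{l+l'-i-1}.$$
The equations (\ref{rec}) have exactly one solution for each value of
$C((0,\dots,0,v))$.
\end{thm}

The formula in the arXiv version of ref.~\cite{EI} differs from (\ref{rec})
by three misprints: $n$ appears as $g$ in the summation bounds, the two sums
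carry the opposite signs, and they are restricted to $l\le l'$. We show in
\S\ref{examples} that the printed form fails, whereas (\ref{rec}) agrees
with the genus one polynomials and the weight four equations given in that
paper.

Although it is not needed for the theorem, the dimension formula
\cite[Proposition 2.4]{EI} can now be recovered in a few lines.

\begin{prop}\label{dim}
Any non-zero solution of (\ref{rec}) gives a basis $Q_{n,2v}$ of
$\Hq_{n,2v}(d_1,d_2)$. In particular, this space has dimension one.
\end{prop}

\section{Proofs}
\label{proofs}

Apart from (\ref{fischer}) we use the Cauchy-Binet formula and the
identities $M\adj M=\det M\cdot1_n$ and $d\det M=\tr(\adj M\cdot dM)$.

\subsection{Proof of Lemmas \ref{laplace}--\ref{exist}}

\begin{proof}[Proof of Lemma \ref{laplace}]
By the chain rule,
\begin{equation}\label{chain}
\Delta\bigl(F(P)\bigr)=\sum_{l=0}^n(\partial_lF)(P)\,\Delta P_l
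+\sum_{l,l'=0}^n(\partial_l\partial_{l'}F)(P)\,\nabla P_l\,(\nabla P_{l'})^t .
\end{equation}

Firstly, we find $\Delta P_l$ by counting. Say that a set of columns of $W$
has type $l$ if exactly $l$ of them belong to $X'$. For a set $J$ of $n-1$
columns define the vector $c_J$ by $\det(w,W_J)=c_J^tw$. The Cauchy-Binet
formula, applied to the minors of size $n$ and $n-1$ of
$R+\lambda R'=(X,\lambda X')W^t$, gives
$$P_l=\sum_{\substack{|S|=n\\ S\text{ of type }l}}\det(W_S)^2,\qquad
A_i=\sum_{\substack{|J|=n-1\\ J\text{ of type }i}}c_Jc_J^t .$$
If $S$ consists of $J$ and one more column $w$, then
$\det(W_S)^2=(c_J^tw)^2$ has Hessian $2c_Jc_J^t$ with respect to $w$. Hence
$\Delta\bigl(\det(W_S)^2\bigr)=2\sum_{J\subset S}c_Jc_J^t$. A set $J$ of type $i$ lies in
$d_1-(n-1-i)$ sets $S$ of type $i$, in $d_2-i$ sets of type $i+1$, and in no
others. With $A_{-1}=A_n=0$ we obtain
\begin{equation}\label{lapP}
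\Delta P_l=2(d_1+1-n+l)\,A_l+2(d_2+1-l)\,A_{l-1}.
\end{equation}

Secondly, differentiating the determinant gives
$\nabla\chi(\lambda)=2A(\lambda)(X,\lambda X')$, so that
$\nabla\chi(\lambda)(\nabla\chi(\mu))^t=4A(\lambda)(R+\lambda\mu R')A(\mu)$.
For the middle factor we have
$$(\lambda-\mu)(R+\lambda\mu R')
=\lambda(1-\mu)(R+\mu R')-\mu(1-\lambda)(R+\lambda R').$$
Each matrix on the right meets its own adjugate, and therefore
\begin{equation}\label{gradP}
\begin{split}
\sum_{l,l'=0}^n\nabla P_l\,(\nabla P_{l'})^t\,\lambda^l\mu^{l'}
&=4\,\frac{\lambda(1-\mu)\chi(\mu)A(\lambda)-\mu(1-\lambda)\chi(\lambda)A(\mu)}
{\lambda-\mu}\\
&=4\sum_{i=0}^{n-1}\sum_{j=0}^nP_j\,A_i\,(h_{i,j+1}-h_{i,j}).
\end{split}
\end{equation}
Replacing $\lambda^l\mu^{l'}$ by $(\partial_l\partial_{l'}F)(P)$ in
(\ref{gradP}) evaluates the second sum in (\ref{chain}), and (\ref{lapP})
evaluates the first. Together they give the lemma.
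\end{proof}

\begin{proof}[Proof of Lemma \ref{indep}]
Take $R=t\diag(x_1,\dots,x_n)$ and $R'=t1_n$, with $t>0$ and distinct
$x_k>0$. The matrix $A(-x_k)$ then has exactly one non-zero entry, in
position $(k,k)$. So the $n$ matrices $A_i$ span a space of dimension $n$
and are linearly independent. Hence each $G_i$ vanishes at the coefficient
vector of $\chi(\lambda)=t^n\prod_k(\lambda+x_k)$. These vectors fill a
non-empty open subset of $\R^{n+1}$, so $G_i=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exist}]
From $R+R'=(R+\lambda R')+(1-\lambda)R'$ we get
$$\tr\bigl((R+R')A(\lambda)\bigr)=n\chi(\lambda)+(1-\lambda)\chi'(\lambda).$$
Thus $\tr((R+R')A_i)=\ell_i(P)$ for the linear forms
$\ell_i=(n-i)p_i+(i+1)p_{i+1}$. Consider the linear map
$$T=\sum_{i=0}^{n-1}\ell_iE_i:\ V\longrightarrow V .$$
The $n$ forms $\ell_i$ have a common zero $\xi\ne0$ in $\C^{n+1}$. Every
element of $T(V)$ vanishes at $\xi$, but some $p_j^v\in V$ does not. So $T$
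is not surjective, and as $V$ is finite dimensional there is an $F\neq0$ in
$V$ with $TF=0$.

Put $Q=F(P)$. Lemma \ref{laplace} gives
$\tr((R+R')\Delta Q)=2(TF)(P)=0$. By (\ref{fischer}),
$$0=\sum_{r,s}\bigl\langle(R+R')_{r,s}\,\Delta_{r,s}Q,\;Q\bigr\rangle
=\sum_{r,s}\|\Delta_{r,s}Q\|^2 ,$$
and hence $\Delta Q=0$.
\end{proof}

\subsection{Proof of Theorem \ref{recursion} and Proposition \ref{dim}}

\begin{proof}[Proof of Theorem \ref{recursion}]
Let $F=\sum C(a)p^a\in V$, and let $a$ and $i$ be as in the theorem. We claim
that (\ref{rec}) expresses the vanishing of the coefficient of $p^{a-e_i}$ in
$E_iF$. This monomial contains none of $p_0,\dots,p_{i-1}$, so the terms of
(\ref{E}) with $j<i$ may be dropped. Carrying out the division in $h_{i,j}$
we find
$$H_{i,i}=-\partial_i^2,\qquad
H_{i,j}=\sum_{\substack{l,l'>i\\ l+l'=i+j}}\partial_l\partial_{l'}\quad(j>i).$$
With $p_j=0$ for $j>n$, what remains of $E_i$ is therefore
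$$(d_1+1-n+i)\,\partial_i+2p_i\partial_i^2+(d_2-i)\,\partial_{i+1}
+2\sum_{i<l,l'\le n}(p_{l+l'-i-1}-p_{l+l'-i})\,\partial_l\partial_{l'} .$$
The claim follows, since $\partial_lp^b=b_lp^{b-e_l}$ and
$\partial_l\partial_{l'}p^b=b_l(b_{l'}-\delta_{l,l'})p^{b-e_l-e_{l'}}$.

If $F(P)$ is pluri-harmonic, then all $E_iF$ vanish by Lemmas \ref{laplace}
and \ref{indep}, and so (\ref{rec}) holds.

Conversely, the factor in front of $C(a)$ in (\ref{rec}) is positive because
$d_1\ge n$. Every multi-index on the right has zeros in the positions before
$i$ and the entry $a_i-1$ in position $i$, so it precedes $a$
lexicographically. Hence there is exactly one solution for each value of
$C((0,\dots,0,v))$, and the solutions form a line in $V$. By the previous
paragraph this line contains the non-zero $F$ of Lemma \ref{exist}. Every
solution is thus a multiple of that $F$ and gives an element of
$\Hq_{n,2v}(d_1,d_2)$.
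\end{proof}

\begin{proof}[Proof of Proposition \ref{dim}]
By Lemma \ref{indep} we have $Q_{n,2v}\ne0$, so it is enough to show that
$Q\mapsto Q(1_n,-1_n)$ is injective on $\Hq_{n,2v}(d_1,d_2)$. If
$Q(1_n,-1_n)=0$, then $Q(gg^t,-gg^t)=0$ for all invertible $g$, and so
$Q(R,-R)=0$ identically. Using $R$ and $R+R'$ as variables we can then write
$Q=\sum_{r,s}(R+R')_{r,s}\,G_{r,s}$ with polynomials $G_{r,s}$. Now
(\ref{fischer}) gives
$\|Q\|^2=\sum_{r,s}\langle G_{r,s},\Delta_{r,s}Q\rangle=0$.
\end{proof}

\section{Some explicit examples}
\label{examples}

The following special cases compare (\ref{rec}) with the formulas in
ref.~\cite{EI}.

\subsection{Genus one}

For $n=1$ and $a=(r,s)$ the recursion reads
$$(d_1+2r-2)\,r\,C(r,s)=-(d_2+2s)(s+1)\,C(r-1,s+1).$$
It is solved by Cohen's coefficients
$$C(r,s)=(-1)^r\binom{v+d_2/2-1}{r}\binom{v+d_1/2-1}{s},$$
which are also the final result of \cite[\S5.3]{EI}. For $d_1=d_2=1$, $v=2$
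and $W=(x,y)$ we obtain the multiples of the harmonic polynomial
$x^4-6x^2y^2+y^4$. The printed signs would give $-\frac13x^4+2x^2y^2+y^4$,
whose Laplacian is $16y^2$. The signs must therefore be changed.

\subsection{Weight four}

Let $v=2$ and $F=\sum_{i,j}C_{i,j}p_ip_j$ with $C_{i,j}=C_{j,i}$. For
$a=e_i+e_j$ with $i\le j$ and $i<n$, equation (\ref{rec}) becomes
$$(d_1+1-n+i+2\delta_{i,j})\,C_{i,j}+(d_2-i+2-2\delta_{i,j})\,C_{i+1,j}
=2\sum_{r=1}^{j-i-1}(C_{i+r,j-r}-C_{i+r,j+1-r}).$$
For every $n$ this is the system stated in \cite[\S5.2]{EI} as a consequence
of the theorem.

\subsection{Genus two}

For $n=2$ the operators (\ref{E}) are
\begin{align*}
E_0&=(d_1-1)\partial_0+d_2\partial_1+2p_0\partial_0^2
+2(p_1-p_2)\partial_1^2+4p_2\partial_1\partial_2,\\
E_1&=d_1\partial_1+(d_2-1)\partial_2+2p_2\partial_2^2
+2(p_1-p_0)\partial_1^2+4p_0\partial_0\partial_1 .
\end{align*}
Take $d_1=d_2=v=2$. The system $E_0F=E_1F=0$ has six linear equations. The
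recursion uses five of them and yields
$$F=8p_0^2-24p_0p_1+156p_0p_2+3p_1^2-24p_1p_2+8p_2^2 .$$
The sixth concerns the coefficient of $p_0$ in $E_1F$, and indeed
$6\cdot(-24)+156-4\cdot3=0$. If the sums in (\ref{rec}) were restricted to
$l\le l'$, the coefficient $156$ would become $108$ and this equation would
fail. So the sums must run over ordered pairs.

\section{Conclusion}
\label{conclusion}

We have obtained the recursion of Eholzer and Ibukiyama from one formula for
the matrix of Laplacians, a dimension count and a sum of squares. The
boundary cases $d_1=n$ and $d_2=n$ required no separate treatment. We end
with two remarks.

Firstly, the Fischer product needs integral $d_1$ and $d_2$, but the identity
it proves does not. If $C((0,\dots,0,v))=1$, the solution of (\ref{rec})
depends rationally on $d_1$ and $d_2$, and so do the coefficients of the
$E_iF$. These vanish for all integers $d_1,d_2\ge n$ and hence identically.
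Thus (\ref{rec}) implies $E_0F=\dots=E_{n-1}F=0$ for all complex $d_1,d_2$ at
which the factors on its left hand side are non-zero.

Secondly, our argument does not give a closed formula for the individual
coefficients $C(a)$, and it treats scalar valued operators only. One may ask
whether an operator like $T$ also leads to recursions for the vector valued
symbols of \cite[\S6]{EI}.

\end{document}
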